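\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{Pre}{Pr\'ekopa's theorem}

\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}

\title{A short proof of the affine subspace concentration conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's affine subspace concentration conditions, including the equality statement. The proof applies to every polytope with barycenter at the origin. It uses the exponential measure on the cone over the polytope, and the only result it quotes is Pr\'ekopa's theorem that marginals of log-concave functions are log-concave.
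\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polytope with the origin in its interior is cut into pyramids by joining its facets to the origin. The volumes of these pyramids, called cone volumes, are the data of the logarithmic Minkowski problem \cite{BLYZ13}. Subspace concentration conditions limit the share of the volume that can come from facets whose normal vectors lie in one subspace.

Wu \cite{Wu23} discovered a version of these conditions for affine subspaces and proved it for smooth reflexive lattice polytopes with barycenter at the origin. We give a direct proof of Wu's theorem, in which the lattice plays no role.

\begin{thmA}[$=\,$Theorem~\ref{thm:ASCC}]
Let $P\subseteq\R^n$ be an $n$-dimensional polytope with barycenter at the origin and facets $P_1,\ldots,P_m$. Let $v_k$ be the inner normal vector of $P_k$, scaled so that $\langle x,v_k\rangle=-1$ on $P_k$, and let $V_k$ be the volume of $\conv(\{0\}\cup P_k)$. Then every nonempty affine subspace $A\subsetneq\R^n$ satisfies
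$$
\frac{1}{\dim A+1}\sum_{k\,:\,v_k\in A}V_k
\leq
\frac{1}{n+1}\sum_{k=1}^m V_k.
$$
Equality holds if and only if the $v_k$ outside $A$ lie in an affine subspace $A'$ complementary to $A$, and then equality holds for $A'$ as well.
\end{thmA}

If $P$ is reflexive, the $v_k$ are the primitive inner normal vectors and $nV_k$ is the lattice volume $\vol(P_k)$. Thus Theorem~A contains both assertions of \cite[Theorem~A]{Wu23}.

Wu's proof computes the Klyachko filtrations of the canonical extension of the tangent bundle on the toric variety of $P$. It then uses the existence of a K\"ahler--Einstein metric, a theorem of Tian, and the polystability of Hermitian--Einstein bundles. The closest earlier work in convex geometry is due to Freyer, Henk and Kipp.

\begin{prop}[\textit{cf.}~{\cite[Theorem 1.1]{FHK23}}]
The inequality in Theorem~A holds for all polytopes with barycenter at the origin.
\end{prop}

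They apply the linear subspace concentration theorem of Henk and Linke \cite{HL14} to a tower of iterated pyramids over $P$ and let the dimension tend to infinity. The theorem of Henk and Linke rests in turn on the Brunn--Minkowski inequality, the piecewise polynomiality of section volumes, and the divergence theorem. The equality statement is lost in the limit, so this route does not recover all of Wu's theorem. Eller and Freyer \cite{EF25} extended the inequality to convex bodies by the same method, using \cite{BH16} in place of \cite{HL14}. Both \cite{FHK23} and \cite{EF25} characterize equality when $A$ is a point or a special hyperplane, and leave the general case open. Theorem~A settles it for polytopes. None of these earlier results is used below.

\begin{exmp}
The pyramid with base $[-1,1]^2\times\{-1\}$ and apex $(0,0,3)$ has barycenter at the origin. Its base has normal vector $(0,0,1)$ and accounts for a quarter of the volume, so equality holds for $A=\{(0,0,1)\}$. The other normal vectors are $(\pm\frac43,0,-\frac13)$ and $(0,\pm\frac43,-\frac13)$. They lie in the complementary plane $A'=\{x_3=-\frac13\}$.
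\end{exmp}

\subsection{Idea of the proof}

We put the weight $e^{-t}$ on the cone over $P\times\{1\}$, where $t$ is the last coordinate of $\R^{n+1}$, and normalize it to a probability measure. Its projection to a linear subspace $L$ has a log-concave density $f$, which lives on an open convex cone $D\subseteq L$.

Now we shrink $D$ towards the barycenter of $f$ by the factor $1-\eps$. By log-concavity, the mass lost is at most $\eps\dim L$. On the other hand, each facet with $(v_k,1)\in L$ loses a layer whose mass is proportional to $V_k$. Comparing the two gives the following result of Section~\ref{sec:cone}.

\begin{propB}[$=\,$Proposition~\ref{prop:ineq}]
The facets with $(v_k,1)\in L$ account for at most the fraction $\dim L/(n+1)$ of the volume of $P$. If this bound is attained, then $\log f$ is affine on $D$.
\end{propB}

In Section~\ref{sec:ASCC} we show that if $\log f$ is affine, then a lowest point of any fiber over $D$ lies on all the remaining facets of the cone. This produces the complementary subspace. No equality case of the Brunn--Minkowski inequality or of Pr\'ekopa's theorem is needed.

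Several ingredients come from earlier work. The lifting of the normal vectors to $\R^{n+1}$ appears in \cite{Wu23,FHK23}. The exponential measure on a cone is a standard device (see, for instance, \cite{Kla18}), and here it replaces the whole tower of pyramids of \cite{FHK23}. The idea of comparing the logarithm of a marginal with its tangent at the barycenter is taken from \cite[Lemma~2.2]{HL14}. We use it in the form of Jensen's inequality for log-concave densities, familiar from \cite{Fra97}.

\section{Preliminaries}

\subsection{Polytopes and cone volumes}\label{sec:polytopes}

Throughout, $P$, $P_k$, $v_k$ and $V_k$ are as in Theorem~A, so that
$$
P=\{x\in\R^n \mid \langle x,v_k\rangle\geq-1\text{ for }k=1,\ldots,m\}.
$$
The pyramids $Q_k:=\conv(\{0\}\cup P_k)$ cover $P$, and $V:=\sum_kV_k$ is the volume of $P$. The ray from the origin through $x\neq0$ leaves $P$ through $P_k$ exactly when $\langle x,v_k\rangle=\min_j\langle x,v_j\rangle$. Hence
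\begin{equation}\label{eq:Qk}
Q_k=\{x\in P\mid\langle x,v_k\rangle\leq\langle x,v_j\rangle\text{ for all }j\}.
\end{equation}

A lattice polytope $P$ is \textit{reflexive} if each $v_k$ is a primitive vector of $\Z^n$. In that case $\Z^n\cap v_k^\perp$ has covolume $|v_k|$, so a facet of lattice volume $\vol(P_k)$ has Euclidean volume $|v_k|\vol(P_k)$. Since $Q_k$ has height $1/|v_k|$, we get $V_k=\vol(P_k)/n$.

\subsection{Affine subspaces}

For a nonempty affine subspace $A\subseteq\R^n$, put $\hat A:=\Span(A\times\{1\})\subseteq\R^{n+1}$. Then $\dim\hat A=\dim A+1$, and $(v,1)\in\hat A$ if and only if $v\in A$. We call $A$ and $A'$ \textit{complementary} if $\hat A\oplus\hat{A'}=\R^{n+1}$. Equivalently, $\dim A+\dim A'=n-1$ and $A\cup A'$ affinely spans $\R^n$. Complementary affine subspaces are disjoint.

\subsection{Log-concave functions}

A function $g\geq0$ on a Euclidean space is \textit{log-concave} if $g((1-\eps)y+\eps y')\geq g(y)^{1-\eps}g(y')^{\eps}$ for all $y,y'$ and all $0<\eps<1$. We need the following classical fact.

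\begin{Pre}[\textit{cf.}~{\cite[Theorem 6]{Pre73}}]
Let $g$ be a log-concave function on $\R^N$ and $L\subseteq\R^N$ a linear subspace. If the function $u\mapsto\int_{L^\perp}g(u+w)\,dw$ is finite on $L$, then it is log-concave.
\end{Pre}

\section{The cone over the polytope}\label{sec:cone}

We write points of $\R^{n+1}$ as $y=(x,t)$ and regard $t=t(y)$ as a linear function. Set
$$
\tilde v_k:=(v_k,1),\qquad
\ell_k(y):=\langle y,\tilde v_k\rangle=\langle x,v_k\rangle+t.
$$
By \eqref{eq:Qk}, the cones over $P\times\{1\}$ and $Q_k\times\{1\}$ are
$$
C=\{y\mid \ell_j(y)\geq0\text{ for all }j\},\qquad
C_k=\{y\mid 0\leq\ell_k(y)\leq\ell_j(y)\text{ for all }j\}.
$$
The $C_k$ cover $C$. Since $P$ is bounded, there is an $R>0$ such that
\begin{equation}\label{eq:proper}
|y|\leq R\,t(y)\qquad\text{for all }y\in C.
\end{equation}

Let $\mu$ be the measure on $\R^{n+1}$ with the log-concave density $g:=e^{-t}\mathbf 1_C/(n!\,V)$. The slices of $C$ and $C_k$ at height $t$ are $tP$ and $tQ_k$, and $\int_0^\infty t^ie^{-t}\,dt=i!$. Hence $\mu$ is a probability measure with $\mu(C_k)=V_k/V$. As $P$ has barycenter $0$, the barycenter of $\mu$ is
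$$
b:=(0,n+1)\in\Int C.
$$
Translation by $(0,s)$ adds $s$ to every $\ell_j$. So for $s\geq0$ we have $C_k\cap\{\ell_k\geq s\}=C_k+(0,s)$, and therefore
\begin{equation}\label{eq:layer}
\mu\bigl(C_k\cap\{\ell_k\geq s\}\bigr)=e^{-s}\,V_k/V.
\end{equation}

Fix a linear subspace $L\subseteq\R^{n+1}$ of dimension $d$, where $1\leq d\leq n$, and let $\pi$ be the orthogonal projection onto $L$. Define
$$
\gamma(L):=\frac1V\sum_{k\,:\,\tilde v_k\in L}V_k,\qquad
D:=\pi(\Int C),\qquad
f(u):=\int_{L^\perp}g(u+w)\,dw\quad(u\in L).
$$
The set $D$ is an open convex cone in $L$ containing $a:=\pi(b)$. The function $f$ is the density of the projection of $\mu$, so
\begin{equation}\label{eq:moments}
\int_Df(u)\,du=1,\qquad\int_D(u-a)f(u)\,du=0.
\end{equation}
It is finite by \eqref{eq:proper} and positive on $D$. By Pr\'ekopa's theorem, $\log f$ is concave, hence continuous, on $D$.

\begin{prop}\label{prop:ineq}
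We have $\gamma(L)\leq d/(n+1)$. If equality holds, then $\log f$ is affine on $D$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma(L)$. For $0<\eps<1$, we estimate the integral of $f$ over $D_\eps:=(1-\eps)D+\eps a$ from both sides.

If $\tilde v_k\in L$, then $\ell_k=\ell_k\circ\pi$. Thus $\ell_k\geq0$ on $D$ and $\ell_k(a)=n+1$, so that $\ell_k\geq(n+1)\eps$ on $\pi^{-1}(D_\eps)$. We apply \eqref{eq:layer} to these $k$ and use $\mu(C_k)=V_k/V$ for the others. This gives
\begin{equation}\label{eq:upper}
\int_{D_\eps}f
\leq\sum_{k=1}^m\mu\bigl(C_k\cap\pi^{-1}(D_\eps)\bigr)
\leq\gamma e^{-(n+1)\eps}+1-\gamma.
\end{equation}

For the lower bound, choose a supporting affine function of $\log f$ at $a$. That is, write
$$
\log f(u)=\log f(a)+\lambda(u-a)-h(u)\qquad(u\in D)
$$
with $\lambda$ linear and $h\geq0$ continuous. Log-concavity and the inequality $e^s\geq1+s$ yield
$$
f\bigl((1-\eps)u+\eps a\bigr)
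\geq f(u)\left(\frac{f(a)}{f(u)}\right)^{\eps}
\geq f(u)\bigl(1+\eps h(u)-\eps\lambda(u-a)\bigr).
$$
Put $\delta:=\int_Dfh\in[0,\infty]$. Integrating and using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:lower}
\int_{D_\eps}f
=(1-\eps)^d\int_Df\bigl((1-\eps)u+\eps a\bigr)\,du
\geq(1-\eps)^d(1+\eps\delta).
\end{equation}

In particular, $\delta$ is finite. The bounds in \eqref{eq:upper} and \eqref{eq:lower} both equal $1$ at $\eps=0$, and comparing their derivatives there gives
$$
(n+1)\gamma+\delta\leq d.
$$
This proves the inequality. If $(n+1)\gamma=d$, then $\delta=0$, so $h=0$ and $\log f$ is affine on $D$.
\end{proof}

\section{Affine subspace concentration conditions}\label{sec:ASCC}

We keep the notation of Section~\ref{sec:cone}. It remains to find the complementary subspace.

\begin{prop}\label{prop:split}
If $\log f$ is affine on $D$, then $\R^{n+1}=L\oplus L'$, where $L'$ is the span of those $\tilde v_k$ that are not in $L$.
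\end{prop}

\begin{proof}
For $y\in C$ with $\pi(y)\in D$, let $K_y:=\{w\in L^\perp\mid y+w\in C\}$ be the fiber of $C$ through $y$, translated by $-y$. By hypothesis, there are a constant $c>0$ and a linear function $\tau$ on $\R^{n+1}$ such that, for all these $y$,
\begin{equation}\label{eq:fiber}
\int_{K_y}e^{-t(w)}\,dw=n!\,V\,e^{t(y)}f(\pi(y))=c\,e^{\tau(y)}.
\end{equation}

Fix $u\in D$, and let $z$ minimize $t$ on $C\cap\pi^{-1}(u)$. Such a point exists by \eqref{eq:proper}. Then $t\geq0$ on $K_z$. For $s\geq1$ we have $K_{sz}=sK_z$, so \eqref{eq:fiber} gives
$$
c\,e^{s\tau(z)}
=s^{n+1-d}\int_{K_z}e^{-s\,t(w)}\,dw
\leq s^{n+1-d}\,c\,e^{\tau(z)}.
$$
The right-hand side grows only polynomially in $s$. Therefore $\tau(z)\leq0$.

We claim that $\ell_k(z)=0$ whenever $\tilde v_k\notin L$. Take $y$ in the relative interior of $P_k\times\{1\}$, so that $\ell_k(y)=0$ and $\ell_j(y)>0$ for $j\neq k$. Since $\ell_k$ does not vanish identically on $L^\perp$, a small vector of $L^\perp$ moves $y$ into $\Int C$. Hence $\pi(y)\in D$. Now suppose that $\ell_k(z)>0$. Then $y+z\in\Int C$, so $\pi(y+z)\in D$ and $K_{y+z}$ contains a neighborhood of $0$ in $L^\perp$. It also contains $K_y$, because $C+z\subseteq C$. But $K_y$ lies in the half-space $\{\ell_k\geq0\}$ of $L^\perp$, so $K_{y+z}\setminus K_y$ has positive measure. By \eqref{eq:fiber}, this forces $\tau(y+z)>\tau(y)$, contrary to $\tau(z)\leq0$. The claim follows.

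Thus every $u\in D$ is the projection of a point $z$ orthogonal to $L'$. If $v\in L\cap L'$, then $\langle u,v\rangle=\langle z,v\rangle=0$ for all $u\in D$, and so $v=0$ because $D$ is open in $L$. Finally, $C$ contains no line by \eqref{eq:proper}, so the $\tilde v_k$ span $\R^{n+1}$. Hence $L+L'=\R^{n+1}$.
\end{proof}

The main theorem follows by taking $L=\hat A$.

\begin{thm}[Affine subspace concentration conditions]\label{thm:ASCC}
Every nonempty affine subspace $A\subsetneq\R^n$ satisfies
$$
\frac{1}{\dim A+1}\sum_{k\,:\,v_k\in A}V_k
\leq
\frac{1}{n+1}\sum_{k=1}^m V_k.
$$
Equality holds if and only if the $v_k$ outside $A$ lie in an affine subspace $A'$ complementary to $A$, and then equality holds for $A'$ as well. If $P$ is reflexive, the same statements hold with $\vol(P_k)$ in place of $V_k$.
\end{thm}

\begin{proof}
The inequality is Proposition~\ref{prop:ineq} for $L=\hat A$. If equality holds, then $L\oplus L'=\R^{n+1}$ by Propositions~\ref{prop:ineq} and~\ref{prop:split}. The affine hull $A'$ of the $v_k$ outside $A$ satisfies $\hat{A'}=L'$, so it is complementary to $A$.

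Conversely, let $A'$ be complementary to $A$ and contain all the $v_k$ outside $A$. Then
$$
\gamma(\hat A)+\gamma(\hat{A'})=1=\frac{\dim\hat A}{n+1}+\frac{\dim\hat{A'}}{n+1},
$$
so the inequalities for $A$ and for $A'$ are both equalities. The last assertion follows from the relation $V_k=\vol(P_k)/n$ of Section~\ref{sec:polytopes}.
\end{proof}

\end{document}
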